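\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Bl}{\operatorname{Bl}}

\begin{document}

\title{Realizing equivariant linking numbers of links in the 3--sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Passing to the infinite cyclic cover of one component of a link refines the linking numbers of the other components to rational functions. The coefficients of these functions are the $\beta$--invariants of Cochran and the $\gamma$--invariants of Davis and Park. We determine which values occur. A triple of integer sequences is the triple $(\beta,\beta,\gamma)$ of a 3--component link with a distinguished component exactly when each sequence is linearly recurrent, which solves a problem of Davis and Park. More generally, for any number of components and any linking matrix, we find all relations among the sequences obtained by distinguishing each component in turn. The same is done when the knot types of the components are prescribed.
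\end{abstract}

\section{Introduction}

By repeatedly intersecting Seifert surfaces, Cochran \cite{C1} associated a sequence of integers $\beta(L_1,L_2)=(\beta^k)_{k\ge1}$ to a 2--component link with linking number zero. Its first term is the Sato--Levine invariant \cite{Sa}, and the whole sequence is equivalent to the $\eta$--function of Kojima and Yamasaki \cite{KY}. The two components play different roles, and Jin \cite[Theorem 3.5]{J} determined which pairs $(\beta(L_1,L_2),\beta(L_2,L_1))$ occur.

Davis and Park \cite{DP} recently introduced a 3--component counterpart. Suppose that $L_1$ has linking number zero with $L_2$ and with $L_3$, and let $G$ be a Seifert surface for $L_1$ missing both. They define a sequence $\gamma(L_1,L_2,L_3,G)$ whose terms lift Milnor invariants, and use it together with $\beta$ to study weak cobordism. Problem 8.1 of \cite{DP} asks which triples of sequences can be realized as
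\begin{equation}\label{triple}
\bigl(\beta(L_1,L_2),\ \beta(L_1,L_3),\ \gamma(L_1,L_2,L_3,G)\bigr).
\end{equation}
This paper answers the question as a special case of a realization theorem for equivariant linking numbers. The definitions are recalled in Section~\ref{prelim}; we first describe the results.

\paragraph{Three components}
Call a sequence \emph{linearly recurrent} if its generating series is a rational function, that is, if it eventually satisfies a linear recurrence with constant coefficients.

\begin{thm}\label{three-thm}
Three sequences of integers occur as the triple \eqref{triple} if and only if each of them is linearly recurrent. In that case $L_2$ and $L_3$ can be taken to be unknotted.
\end{thm}

In particular there is no relation between the three sequences, not even a congruence.

\paragraph{All components at once}
Let $L=L_1\cup\dots\cup L_m$ have linking matrix $\ell=(\ell_{ij})$, where $\ell_{ii}=0$, and put
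\[
N(i):=\{\,j\ne i \mid \ell_{ij}=0\,\}.
\]
For each $i$ choose a Seifert surface $G_i$ for $L_i$ which misses the components $L_j$ with $j\in N(i)$. This gives a sequence $\beta(L_i,L_j)$ for each $j\in N(i)$ and a sequence $\gamma(L_i,L_j,L_l,G_i)$ for each pair $j<l$ in $N(i)$. The next theorem says that only their initial terms are related.

\begin{thm}\label{all-thm}
Let $\ell$ be a symmetric integer matrix with zero diagonal. For each $i$, let integer sequences $b_{ij}=(b_{ij}^k)_{k\ge1}$ be given for $j\in N(i)$, and $c_{ijl}=(c^k_{ijl})_{k\ge0}$ for $j<l$ in $N(i)$. There are a link $L$ with linking matrix $\ell$ and surfaces $G_i$ such that
\[
\beta(L_i,L_j)=b_{ij}\quad\text{and}\quad \gamma(L_i,L_j,L_l,G_i)=c_{ijl}
\]
for all these indices if and only if:
\begin{enumerate}
\item[(i)] every sequence is linearly recurrent;
\item[(ii)] $c^0_{ijl}=\ell_{jl}$;
\item[(iii)] $b^1_{ij}=b^1_{ji}$;
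\item[(iv)] $c^1_{ijl}=-c^1_{jil}=c^1_{lij}$ whenever $i<j<l$ and $\ell_{ij}=\ell_{jl}=\ell_{il}=0$.
\end{enumerate}
\end{thm}

The case $m=2$ is the one treated by Jin. Conditions (iii) and (iv) are the familiar symmetries of the Sato--Levine invariant and of Milnor's triple linking number.

\paragraph{Prescribed components}
Both theorems come from a statement in which the knot types are fixed. Let $\Lambda=\Z[t^{\pm1}]$, with involution $\bar t=t^{-1}$, and let
\[
R:=\{\,p/q \mid p,q\in\Lambda,\ q(1)=\pm1\,\}.
\]
Join the components of $L$ to a basepoint by whiskers. For $j,l\in N(i)$ the whiskers determine lifts of $L_j$ and $L_l$ to the infinite cyclic cover of $S^3- L_i$, and these lifts have an equivariant linking number $f^i_{jl}(L)\in R$. When $j=l$ the zero-framed push-off is used. We call the family $f(L)$ of all these functions the \emph{linking system} of the based link. Write $A(K)$ for the Alexander module of a knot $K$ and $\Bl_K$ for its Blanchfield form.

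\begin{thm}\label{main-thm}
Let $K_1,\dots,K_m$ be knots and let $\ell$ be a symmetric integer matrix with zero diagonal. A family $f^i_{jl}\in R$, indexed by $i$ and by $j,l\in N(i)$, is the linking system of a based link with linking matrix $\ell$ and components of types $K_1,\dots,K_m$ if and only if:
\begin{enumerate}
\item[(S1)] $f^i_{lj}=\overline{f^i_{jl}}$ and $f^i_{jl}(1)=\ell_{jl}$;
\item[(S2)] $(f^i_{jj})''(1)=(f^j_{ii})''(1)$ whenever $j\in N(i)$;
\item[(S3)] $(f^i_{jl})'(1)=(f^j_{li})'(1)$ whenever $i,j,l$ are distinct and $\ell_{ij}=\ell_{jl}=\ell_{il}=0$;
\item[(S4)] for each $i$ there are classes $a^i_j\in A(K_i)$, $j\in N(i)$, such that
\[
f^i_{jl}\equiv \Bl_{K_i}(a^i_j,a^i_l)\pmod\Lambda .
\]
\end{enumerate}
\end{thm}

The difficulty in realizing all of $f$ is that a change made to adjust the linking numbers over one component usually disturbs those over the others. The proof separates the poles of the functions from their polynomial parts. Poles over $L_i$ can be produced by a link whose other components are unknotted, and the disturbance over an unknot is always a Laurent polynomial. These polynomial errors are then removed by summing with Borromean rings and cables of the Whitehead link (Proposition~\ref{poly-prop}).

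\paragraph{Example}
By Theorem~\ref{three-thm} there is a link for which $\beta(L_1,L_2)$ is the Fibonacci sequence, $\beta(L_1,L_3)$ vanishes, and $\gamma^k=2^k$. This independence is lost once the knot type of $L_1$ is fixed. If $L_1$ is a trefoil and $\beta(L_1,L_3)$ vanishes, then $\gamma^k$ is eventually a polynomial in $k$ (see \ref{trefoil}).

\paragraph{Conventions}
Links are smooth, oriented and ordered, and lie in the oriented 3--sphere. Seifert surfaces are connected and oriented. Throughout we write
\[
s:=1-t,\qquad x:=s\bar s=s+\bar s=2-t-t^{-1}.
\]

\section{Preliminaries}\label{prelim}

This section fixes the definitions and proves that (S1)--(S4) are necessary. Nothing in it is claimed as new; proofs are included so that the conventions agree.

\subsection{Equivariant linking numbers}\label{equiv}

Let $K$ be a knot and let $\widetilde X$ be the infinite cyclic cover of $S^3-K$, with deck group generated by $t$. Then $H_2(\widetilde X)=0$, and $A(K)=H_1(\widetilde X)$ is annihilated by the Alexander polynomial $\Delta$, which we normalize by $\Delta(1)=1$. Let $c$ and $c'$ be 1--cycles in $\widetilde X$ with disjoint projections. Choose a 2--chain $F$ with $\partial F=\Delta c$ and put
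\[
\lambda(c,c'):=\frac1\Delta\sum_{n\in\Z}(F\cdot t^nc')\,t^n\in R.
\]
We use the following standard properties \cite{B,KY}. The pairing $\lambda$ is $\Lambda$--linear in $c$ and satisfies $\lambda(c',c)=\overline{\lambda(c,c')}$. Its value at $t=1$ is the linking number of the projections. Modulo $\Lambda$ it is the Blanchfield form $\Bl_K([c],[c'])$. For a 2--chain $E$ whose boundary misses the translates of $c'$,
\begin{equation}\label{chain}
\lambda(\partial E,c')=\sum_n (E\cdot t^nc')\,t^n .
\end{equation}
In particular $\lambda$ takes values in $\Lambda$ when $K$ is unknotted.

\subsection{Derivatives}\label{deriv}

Let $G$ be a Seifert surface for $K$, and denote the two push-offs of a cycle $u$ on $G$ by $u^\pm$. We choose the generator $t$ so that, when $u^+$ and $u^-$ are lifted to the same copy of $S^3-G$ in $\widetilde X$, a lift of $u\times[-1,1]$ joins $u^-$ to $tu^+$. This choice depends only on the orientation of $K$.

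Linking is a unimodular pairing between $H_1(S^3-G)$ and $H_1(G)$, and $\lk(u^+-u^-,v)$ is the intersection form of $G$ up to sign. So $u\mapsto u^+-u^-$ is an isomorphism. Its inverse is the \emph{derivative}
\[
D\colon H_1(S^3-G)\to H_1(G).
\]
Suppose that $c$ bounds a surface $F\subset S^3-K$ transverse to $G$. Removing a collar of $G$ from $F$ gives a homology from $c$ to $u^+-u^-$, where $u=F\cap G$ is oriented by a fixed rule from the orientations of $F$ and $G$. Thus $Dc$ is the class of Cochran's derivative curve. The iterated derivatives of $c$ are
\[
u_1(c):=Dc,\qquad u_{k+1}(c):=D\bigl(u_k(c)^+\bigr).
\]

\begin{defi}
For disjoint knots $J,J'\subset S^3-G$ the sequences $\beta(K,J)$ and $\gamma(K,J,J',G)$ are given by $\gamma^0=\lk(J,J')$ and, for $k\ge1$,
\[
\beta^k=\lk\bigl(u_k(J)^+,u_k(J)\bigr),\qquad \gamma^k=\lk\bigl(u_k(J),J'\bigr).
\]
\end{defi}

The second identity below is due to Cochran \cite{C1}, and the first is its analogue for $\gamma$; compare \cite{DP}. We regard $R$ as a subring of $\Z[[s]]$.

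\begin{lem}\label{series-lem}
Lift disjoint cycles $c,c'$ in $S^3-G$ to the same copy of $S^3-G$ in $\widetilde X$, and put $q(c,c'):=\lambda(c,c')-\lk(c,c')$. Then
\[
q(c,c')=\sum_{k\ge1}\lk\bigl(u_k(c),c'\bigr)\,s^k .
\]
Hence $q$ is a $\Z$--bilinear form on $H_1(S^3-G)$. It satisfies
\[
q(c,c)=\sum_{k\ge1}\lk\bigl(u_k(c)^+,u_k(c)\bigr)\,x^k .
\]
\end{lem}

\begin{proof}
Take a collar of $G$ missing $c$ and $c'$, a cycle $u$ representing $Dc$, and a 2--chain $E$ in $S^3-G$ with $\partial E=c-u^++u^-$. Since $u\times[-1,1]$ misses $c'$, we have $E\cdot c'=\lk(c,c')$. The lift of $E$ meets $t^nc'$ only for $n=0$. Apply \eqref{chain} to $E$ and to a lift of $u\times[-1,1]$. This gives $\lambda(c,c')=\lk(c,c')+s\lambda(u^+,c')$, that is,
\begin{equation}\label{recursion}
q(c,c')=s\bigl(\lk(u,c')+q(u^+,c')\bigr).
\end{equation}
As $q$ takes values in $\Z[[s]]$, iteration proves the first identity.

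For the second, note that $\lk(u,c)=\lk(u,u^+-u^-)=0$, and that $q(c',c)=\overline{q(c,c')}$. Two applications of \eqref{recursion} now give
\[
q(c,c)=s\,q(u^+,c)=s\,\overline{q(c,u^+)}=s\bar s\,\bigl(\lk(u,u^+)+q(u^+,u^+)\bigr),
\]
and we iterate again.
\end{proof}

\begin{rem}
Reversing the orientation rule for derivatives multiplies $\gamma^k$ by $(-1)^k$. Using negative push-offs expands the same function $\lambda$ in powers of $t^{-1}-1$. Neither change affects Theorem~\ref{three-thm}.
\end{rem}

\subsection{Whiskers}\label{whiskers}

A \emph{based link} is a link with a basepoint in its complement and, for each component, an embedded arc (its \emph{whisker}) from the basepoint to that component. Apart from their endpoints, the whiskers are disjoint from each other and from the link. Fix $i$ and a lift of the basepoint to the cover of $S^3-L_i$. The whiskers select lifts $\widetilde L_j$ for $j\in N(i)$, and
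\[
f^i_{jl}(L):=\lambda(\widetilde L_j,\widetilde L_l).
\]
For $j=l$ the second cycle is the adjacent lift of the zero-framed push-off. A change of whiskers multiplies $f^i_{jl}$ by a power of $t$ if $j\neq l$, and does not change $f^i_{jj}$.

\begin{lem}\label{surface-lem}
Let $L$ be a based link and $B$ a small ball around the basepoint. Each $L_i$ has a Seifert surface $G_i$ which misses $B$, the components $L_j$ with $j\in N(i)$, and the whiskers, apart from the endpoint on $L_i$. For any such surface,
\begin{equation}\label{expansions}
f^i_{jj}=\sum_{k\ge1}\beta^k(L_i,L_j)\,x^k,\qquad
f^i_{jl}=\sum_{k\ge0}\gamma^k(L_i,L_j,L_l,G_i)\,s^k\quad(j\ne l).
\end{equation}
\end{lem}

\begin{proof}
Let $X$ be the exterior of $L_i$, and let $T\subset X$ be the union of the sets to be avoided. Then $T$ is connected and meets $\partial X$ in one point, and every loop in $T$ has linking number zero with $L_i$. Extend the fibration $\partial X\to S^1$ by longitudes to a map which is constant on $T$. Its class in $H^1(\partial X\cup T)$ comes from $H^1(X)$, so the map extends over $X$. The preimage of a regular value different from the constant has a component $G_i$ as required.

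The lifts selected by the whiskers lie in one copy of $S^3-G_i$, so \eqref{expansions} follows from Lemma~\ref{series-lem}.
\end{proof}

\begin{lem}\label{necessary-lem}
The linking system of a based link satisfies (S1)--(S4), with $K_i=L_i$.
\end{lem}

\begin{proof}
Conditions (S1) and (S4) follow from \ref{equiv}, with $a^i_j=[\widetilde L_j]$. The other two are classical symmetries \cite{Sa,C2}. To see them, take the surfaces of Lemma~\ref{surface-lem} in general position.

If $j\in N(i)$, then $u=G_i\cap G_j$ is a closed 1--manifold. Up to an overall sign it represents both the derivative of $L_j$ on $G_i$ and the derivative of $L_i$ on $G_j$. The normals of the two surfaces are linearly independent along $u$, so they give the same framing. Hence $\beta^1(L_i,L_j)=\beta^1(L_j,L_i)$. By \eqref{expansions} we have $(f^i_{jj})''(1)=-2\beta^1(L_i,L_j)$, which gives (S2).

In the situation of (S3), the number $-(f^i_{jl})'(1)=\gamma^1$ is the linking number of $G_j\cap G_i$ with $L_l=\partial G_l$. Up to a universal sign it is the signed count of $G_i\cap G_j\cap G_l$. This count is invariant under cyclic permutation.
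\end{proof}

\subsection{Rational series}

Fatou's lemma \cite{F} states that a power series with integer coefficients which represents a rational function can be written as $P/Q$, where $P$ and $Q$ are integer polynomials and $Q(0)=1$.

\begin{lem}\label{fatou-lem}
The elements of $R$ are exactly the series $\sum c_ks^k$ with $(c_k)$ a linearly recurrent integer sequence. The elements with $f=\bar f$ are exactly the series $\sum b_kx^k$ with $(b_k)$ a linearly recurrent integer sequence.
\end{lem}

\begin{proof}
After clearing negative powers of $t=1-s$, the ring $R$ consists of the fractions $P(s)/Q(s)$ with $Q(0)=1$. If $f=p/q$ is self-conjugate, then so are the numerator and denominator of $f=p\bar q/(q\bar q)$. A self-conjugate Laurent polynomial is an integer polynomial in $x$. So the self-conjugate elements of $R$ are the fractions $P(x)/Q(x)$ with $Q(0)=1$. Both statements now follow from Fatou's lemma.
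\end{proof}

\section{Polynomial linking systems}

In this section we prove Theorem~\ref{main-thm} when all linking numbers vanish and all components are unknotted. We first show that linking systems can be added, and then compute two families of examples which generate the rest.

\subsection{Sums of based links}

Let $L$ and $L'$ be based links with $m$ components, in two copies of $S^3$. Remove small balls around the basepoints, and glue the remaining balls along their boundary $S$ so that corresponding whiskers join up. Let $d_j$ be a thin band along the $j$th joined arc, attached to $L_j$ and $L_j'$ compatibly with their orientations. Band summing along all the $d_j$ gives a link $L+L'$. Base it by a point of $S$ and whiskers in $S$ whose interiors miss the bands. The result depends on choices, any of which will do.

The next lemma extends the additivity of $\beta$ proved in \cite{C1}.

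\begin{lem}\label{sum-lem}
The $i$th component of $L+L'$ is $L_i\,\#\,L_i'$, and the linking matrices add. If $j$ and $l$ belong to $N(i)$ for both links, then
\[
f^i_{jl}(L+L')=f^i_{jl}(L)+f^i_{jl}(L').
\]
\end{lem}

\begin{proof}
The first sentence holds because each band crosses $S$ once. Take surfaces $G_i$ and $G_i'$ from Lemma~\ref{surface-lem}. Then $G=G_i\cup d_i\cup G_i'$ is a Seifert surface for the $i$th component of the sum. It misses the $j$th and $l$th components and their whiskers.

We have $H_1(G)=H_1(G_i)\oplus H_1(G_i')$, and cycles on opposite sides of $S$ do not link. Hence $H_1(S^3-G)$, the push-off maps and $D$ split in the same way. By Lemma~\ref{series-lem}, the form $q$ of $G$ is the orthogonal sum of those of $G_i$ and $G_i'$. The band $d_j$ is a homology in $S^3-G$ between the $j$th component of the sum and the cycle $L_j+L_j'$, and likewise for $l$. So both terms of $\lambda=\lk+q$ add.
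\end{proof}

\subsection{Cables of the Whitehead link}

For $n\ge1$ put $x_n:=2-t^n-t^{-n}$. These elements form a $\Z$--basis for the self-conjugate Laurent polynomials vanishing at $1$, and $x_n''(1)=-2n^2$.

\begin{lem}\label{whitehead-lem}
For each $n\ge1$ and each sign there is a link of two unknots, with linking number zero, such that $(f^1_{22},f^2_{11})=\pm(x_n,\,n^2x_1)$.
\end{lem}

\begin{proof}
Let $J_1\cup J_2$ be a Whitehead link. In the infinite cyclic cover of the complement of either component, the lifts of the other form a chain. Consecutive members have linking number $\pm1$, and the other pairs are unlinked. The constant term is fixed by (S1), so both functions are $\pm x_1$. By (S2) they have the same sign $\varepsilon$, and the mirror image has the opposite sign.

Replace $J_1$ by its $(n,1)$--cable $J_1'$, which has winding number $n$ in a tubular neighborhood $V$ of $J_1$ and is unknotted. Over $J_2$, a lift of $J_1'$ lies in a lift of $V$, where it is homologous to $n$ times the core. So its linking numbers with its nontrivial translates are multiplied by $n^2$. With (S1) this gives $f^2_{11}=\varepsilon n^2x_1$.

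Over $J_1'$, the part of the cover lying above $S^3-V$ consists of $n$ copies of the infinite cyclic cover of $S^3-V$, and $t^n$ generates the deck group of each. The lift of $J_2$ bounds a chain in one copy. By \eqref{chain}, $f^1_{22}$ is obtained from $\varepsilon x_1$ by substituting $t^n$ for $t$, so it equals $\varepsilon x_n$.
\end{proof}

\subsection{Borromean rings}

\begin{lem}\label{borromean-lem}
For all $a,b,c\in\Z$ and each sign, the Borromean rings can be oriented and based so that all $f^i_{jj}$ vanish and
\[
(f^1_{23},f^2_{31},f^3_{12})=\pm(1-t)\,(t^a,t^b,t^c).
\]
\end{lem}

\begin{proof}
The 2--component sublinks are trivial, so the $f^i_{jj}$ vanish. The component $L_2$ bounds a disk missing $L_1$, and $L_3$ represents a commutator of the meridians of the unlink $L_1\cup L_2$. By \eqref{chain}, $f^1_{23}$ is therefore $\pm(1-t)$ times a power of $t$. The same holds for the other two functions, and by (S3) the three signs agree. Reversing $L_3$ changes the sign of $f^1_{23}$, and hence the common sign.

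Now wind the whisker of $L_2$ once around a meridian of $L_1$. This multiplies $f^1_{23}$ by $t^{\pm1}$. It does not change the selected lifts over $L_2$ or $L_3$, because that meridian links neither. Cyclic permutations of this move adjust the three exponents independently.
\end{proof}

\subsection{Realization by links of unknots}

Take $\ell=0$, and let $\mathcal P$ be the abelian group of families $(g^i_{jl})$ with entries in $\Lambda$ which satisfy (S1)--(S3).

\begin{prop}\label{poly-prop}
Every element of $\mathcal P$ is the linking system of a based link with unknotted components and vanishing linking numbers.
\end{prop}

\begin{proof}
By Lemma~\ref{sum-lem} the elements so realized are closed under addition. It therefore suffices to realize a generating set of $\mathcal P$ with both signs.

Each of the conditions (S1)--(S3) involves only entries with the same underlying set of indices. So $\mathcal P$ is a direct sum of subgroups, one for each pair and one for each triple of indices. Suppose we add split unknots to a link with vanishing linking numbers. By \eqref{chain}, every entry involving an added index is zero. Hence we may treat one pair or triple at a time.

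The summand of a pair consists of the elements
\[
\Bigl(\sum_n p_nx_n,\ \sum_n r_nx_n\Bigr)\quad\text{with}\quad\sum_n n^2p_n=\sum_n n^2r_n=:e.
\]
Such an element equals
\[
\sum_n p_n\,(x_n,n^2x_1)+\sum_n r_n\,(n^2x_1,x_n)-e\,(x_1,x_1).
\]
These generators are realized by Lemma~\ref{whitehead-lem}, with the components taken in either order.

By (S1), an element of the summand of a triple is determined by $(g^1_{23},g^2_{31},g^3_{12})$. These are the triples $(1-t)(h_1,h_2,h_3)$ with $h_i\in\Lambda$ and $h_1(1)=h_2(1)=h_3(1)$. Such $(h_1,h_2,h_3)$ are generated by $(1,1,1)$ and the triples with one entry $t^a-1$ and two entries zero. Each of the latter is a difference of two triples of monomials, so Lemma~\ref{borromean-lem} applies.
\end{proof}

\section{Proof of Theorem~\ref{main-thm}}

Necessity is Lemma~\ref{necessary-lem}. Let $f$ satisfy (S1)--(S4). We construct a link whose linking system agrees with $f$ modulo $\Lambda$, and then correct it.

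\paragraph{The poles}
Fix $i$, and set $a^i_j=0$ for those $j\ne i$ which are not in $N(i)$. Represent each $a^i_j$ by a loop in the infinite cyclic cover of $S^3-K_i$, starting at a fixed lift of the basepoint. Project these loops and perturb them into disjoint knots with whiskers. Together with $K_i$ they form a based link.

In a diagram of this link, change crossings among the components other than $K_i$ until those components form an unlink. This is a homotopy in $S^3-K_i$ fixing the whiskers, so the lifts still represent the classes $a^i_j$. Call the result $L^{(i)}$. It has vanishing linking numbers, its $i$th component is $K_i$, and its other components are unknotted. By \ref{equiv} and (S4),
\[
f^i_{jl}(L^{(i)})\equiv f^i_{jl}\pmod\Lambda\qquad(j,l\in N(i)),
\]
while every entry $f^p_{jl}(L^{(i)})$ with $p\ne i$ lies in $\Lambda$.

Let $L^{(0)}$ be any based link of unknots with linking matrix $\ell$. Its linking system also has entries in $\Lambda$. By Lemma~\ref{sum-lem}, the link
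\[
L':=L^{(0)}+L^{(1)}+\dots+L^{(m)}
\]
has components $K_1,\dots,K_m$ and linking matrix $\ell$, and all entries of $g:=f-f(L')$ lie in $\Lambda$.

\paragraph{The polynomial parts}
Both $f$ and $f(L')$ satisfy (S1)--(S3). So $g^i_{lj}=\overline{g^i_{jl}}$, every entry of $g$ vanishes at $1$, and $g$ satisfies (S2) and (S3). However, $g$ is only defined for $j,l\in N(i)$. We extend it to an element of $\mathcal P$.

If $\ell_{ij}\ne0$, put $g^i_{jj}=g^j_{ii}=0$. For distinct $i,j,l$, the number of the entries $g^i_{jl},g^j_{li},g^l_{ij}$ already defined is $0$, $1$ or $3$, since if two are defined then all three linking numbers vanish. If none is defined, set all three equal to zero. If one is defined, set the other two equal to it. The remaining entries are given by conjugation. The extended family lies in $\mathcal P$.

By Proposition~\ref{poly-prop} it is the linking system of a link $L''$ with unknotted components and vanishing linking numbers. Then $L'+L''$ has the required components and linking matrix, and its linking system is $f(L')+g=f$.\qed

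\section{Blanchfield forms and the proofs of Theorems~\ref{three-thm} and \ref{all-thm}}

It remains to show that (S4) is no restriction when the knots may be chosen. We use Seifert's theorem \cite{Se} that an integer matrix $V$ with $V-V^T$ the standard symplectic matrix is the Seifert matrix of a knot.

\subsection{Prescribing values of the Blanchfield form}

\begin{lem}\label{hyperbolic-lem}
For every $h\in R$ there are a knot $K$ and classes $a,a'\in A(K)$ such that $\Bl_K(a,a)=\Bl_K(a',a')=0$ and $\Bl_K(a,a')\equiv h \pmod\Lambda$.
\end{lem}

\begin{proof}
Write $h=\sum h_ks^k=P(s)/Q(s)$ with $Q(0)=1$. For $d$ large enough, $h_{k+d}$ is a fixed integer combination of $h_k,\dots,h_{k+d-1}$ for all $k\ge1$. Let $B$ be the companion matrix of this recurrence, let $p=(h_1,\dots,h_d)^T$, and let $r$ be the first basis vector. Then $h_k=r^TB^{k-1}p$ for $k\ge1$.

Take a knot $K$ and a Seifert surface $G$ with $H_1(G)=\Z^d\oplus\Z^d$ and $\lk(u^+,v)=u^TVv$, where
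\[
V=\begin{pmatrix}0&B^T\\ B-I&0\end{pmatrix},\qquad
\Omega:=V-V^T=\begin{pmatrix}0&I\\-I&0\end{pmatrix}.
\]
By the definition of $D$, we have $\lk(c,v)=(Dc)^T\Omega v$ for $c\in H_1(S^3-G)$ and $v\in H_1(G)$. Taking $c=u^+$ shows that the map $u\mapsto D(u^+)$ is
\[
(y,z)\mapsto\bigl(By,\ (I-B^T)z\bigr).
\]
Choose $c$ and $c'$ with $Dc=(p,0)$ and $Dc'=(0,-r)$. All the $u_k(c)$ lie in the first summand, and all the $u_k(c')$ lie in the second. Since $V$ vanishes on each summand, Lemma~\ref{series-lem} gives $q(c,c)=q(c',c')=0$. Also
\[
\lk\bigl(u_k(c),c'\bigr)=r^TB^{k-1}p=h_k,
\]
so $q(c,c')=h-h_0$. Let $a$ and $a'$ be the classes of the lifts of $c$ and $c'$.
\end{proof}

\begin{lem}\label{matrix-lem}
Let $(f_{jl})$ be a square matrix over $R$ with $f_{lj}=\overline{f_{jl}}$. Then there are a knot $K$ and classes $a_j\in A(K)$ with $\Bl_K(a_j,a_l)\equiv f_{jl}\pmod\Lambda$.
\end{lem}

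\begin{proof}
The Blanchfield form of a connected sum is the orthogonal sum of the forms of the summands. We use one summand from Lemma~\ref{hyperbolic-lem} for each pair $j\le l$.

If $j<l$, take $h=f_{jl}$. In this summand let $a_j$ have coordinate $a$, let $a_l$ have coordinate $a'$, and let the other classes have coordinate zero.

If $j=l$, Lemma~\ref{fatou-lem} gives $f_{jj}=f_{jj}(1)+xg$ with $g=\bar g\in R$. Take $h=sg$. Since $x=s+\bar s$, we have $h+\bar h\equiv f_{jj}\pmod\Lambda$. In this summand let $a_j$ have coordinate $a+a'$, and let the other classes have coordinate zero.
\end{proof}

\subsection{Proof of Theorem~\ref{all-thm}}

\paragraph{Necessity}
Base $L$ arbitrarily. By Lemma~\ref{series-lem}, the series $\sum b^k_{ij}x^k$ equals $f^i_{jj}(L)$, and the series $\sum c^k_{ijl}s^k$ equals $f^i_{jl}(L)$ up to a power of $t$. So (i) follows from Lemma~\ref{fatou-lem}, while (ii) and (iii) follow from (S1) and (S2). For a function vanishing at $1$, the derivative at $1$ is unchanged on multiplying by a power of $t$, and changes sign under conjugation. Hence (S1) and (S3) give (iv).

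\paragraph{Sufficiency}
For $j\in N(i)$, and for $j<l$ in $N(i)$, put
\[
f^i_{jj}:=\sum_{k\ge1}b^k_{ij}x^k,\qquad
f^i_{jl}:=\sum_{k\ge0}c^k_{ijl}s^k,\qquad
f^i_{lj}:=\overline{f^i_{jl}}.
\]
By (i) and Lemma~\ref{fatou-lem} these lie in $R$, and (ii)--(iv) give (S1)--(S3). Lemma~\ref{matrix-lem}, applied for each $i$, provides knots $K_i$ for which (S4) holds. Theorem~\ref{main-thm} gives a based link with linking system $f$. By \eqref{expansions}, the surfaces of Lemma~\ref{surface-lem} yield the prescribed sequences.\qed

\subsection{Proof of Theorem~\ref{three-thm}}

Necessity is part of Theorem~\ref{all-thm}. Conversely, let $b_{12}$, $b_{13}$ and $c_{123}$ be linearly recurrent integer sequences. Put $\ell_{12}=\ell_{13}=0$ and $\ell_{23}=c^0_{123}$, and set
\[
b_{21}=(b^1_{12},0,0,\dots),\qquad b_{31}=(b^1_{13},0,0,\dots).
\]
If $\ell_{23}=0$, set also $b_{23}=b_{32}=0$ and
\[
c_{312}=-c_{213}=(0,c^1_{123},0,0,\dots).
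\]
These data satisfy the conditions of Theorem~\ref{all-thm}. In its proof, the functions $f^2_{jl}$ and $f^3_{jl}$ are now Laurent polynomials. So (S4) holds with $K_2$ and $K_3$ unknotted.\qed

\section{Examples}

The last proof, combined with Theorem~\ref{main-thm}, also solves the problem of Davis and Park for a fixed knot $L_1=K$. Integer sequences $(b,b',c)$ occur as the triple \eqref{triple} if and only if there are $a,a'\in A(K)$ such that, modulo $\Lambda$,
\begin{equation}\label{fixed}
\sum b_kx^k\equiv\Bl_K(a,a),\quad
\sum b'_kx^k\equiv\Bl_K(a',a'),\quad
\sum c_ks^k\equiv\Bl_K(a,a').
\end{equation}

\subsection{Alexander polynomial one}

If $A(K)=0$, then \eqref{fixed} says that all three series are Laurent polynomials in $t$. For $b$ and $b'$ this means that the sequence is eventually zero. For $c$ it means that the series has the form $P(s)/(1-s)^n$, that is, $c_k$ is eventually a polynomial in $k$. There is no other condition.

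\subsection{The trefoil}\label{trefoil}

For a trefoil, $\Delta=1-x$, and $A(K)=\Lambda/(\Delta)$ is the ring of Eisenstein integers. Its only self-conjugate units are $\pm1$. Since the Blanchfield form is nonsingular and Hermitian, it is $\Bl_K(a,a')=\varepsilon\, a\overline{a'}/(1-x)$, where the sign $\varepsilon$ depends on the handedness.

By \eqref{fixed}, the sequence $\beta(L_1,L_2)$ is eventually constant with value $\varepsilon a\bar a$. The values that occur are exactly the numbers $\varepsilon(p^2+pr+r^2)$ with $p,r\in\Z$; for instance $\pm2$ does not occur. The same holds for $\beta(L_1,L_3)$. If either eventual value is zero, then $a=0$ or $a'=0$, and so $\gamma^k$ is eventually a polynomial in $k$.

\end{document}
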